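\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
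\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Strong density of spherical characters without finite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group. Let $U_1,U_2\subset G$ be closed subgroups that are exhausted by compact subgroups, for example arbitrary unipotent subgroups, and let $\sigma_i$ be any smooth representation of $U_i$. We show that the spherical characters of a set of irreducible representations of $G$ span a dense subspace of the $(U_1\times U_2,\sigma_1\times\sigma_2)$-equivariant distributions if and only if this set is Zariski dense in every Bernstein component that contributes. This removes the finite multiplicity assumption from a theorem of Aizenbud, Bernstein and Sayag. We also prove a density theorem in which the second subgroup is arbitrary, and show that it characterizes the subgroups exhausted by compact ones.

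The main ingredient is the projectivity of $\ind_{U_i}^G\sigma_i$, which we prove together with its converse and its analogue in characteristic $\ell\neq p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field of residual characteristic $p$, and $G$ is the group of $F$-points of a connected reductive $F$-group $\mathbf G$. Representations are complex unless another field is specified.

Aizenbud, Bernstein and Sayag \cite[Theorem A]{ABS} proved that the $(U\times U,\psi\times\psi)$-equivariant distributions on $G$ are approximated by the spherical characters of any Zariski dense set of irreducible representations. Here $U$ is a closed subgroup exhausted by compact subgroups, and $\psi$ is a character of $U$. They assume that $(G,U)$ is of \emph{finite type}, meaning that every character of $U$ has finite multiplicity as a quotient of every irreducible representation of $G$. This holds for maximal unipotent subgroups and fails for all their closed subgroups of infinite index (Remark \ref{rem:ft}). We remove this assumption and determine exactly which sets of representations give density.

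We start with a definition of spherical characters that allows coefficients of any dimension. Write $\cH(G)$ for the algebra of locally constant compactly supported measures on $G$. The group $G\times G$ acts on it by $f\mapsto\delta_{g_1}*f*\delta_{g_2^{-1}}$. A subscript $H$ denotes $H$-coinvariants, and $\tilde\pi$ denotes the smooth dual of $\pi$.

\begin{defn}
For $i=1,2$, let $\tau_i$ be a smooth representation of a closed subgroup $H_i\subset G$. Put
$$\cV:=(\tau_1\otimes\cH(G)\otimes\tau_2)_{H_1\times H_2},\qquad \cD(H_1,\tau_1;H_2,\tau_2):=\cV^*.$$
The second space is the space of equivariant distributions. We give it the weak topology.

Let $\pi$ be an admissible representation of $G$, and view $\pi(f)$, for $f\in\cH(G)$, as an element of $\pi\otimes\tilde\pi$. For linear functionals $l_1$ on $(\tau_1\otimes\pi)_{H_1}$ and $l_2$ on $(\tilde\pi\otimes\tau_2)_{H_2}$, the \emph{spherical character} $\chi^\pi_{l_1,l_2}\in\cV^*$ is given by
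$$\chi^\pi_{l_1,l_2}(s_1\otimes f\otimes s_2):=(l_1\otimes l_2)(s_1\otimes\pi(f)\otimes s_2).$$
A set $\Pi$ of admissible representations is \emph{sufficient} for $(H_1,\tau_1;H_2,\tau_2)$ if the spherical characters of its members span a dense subspace of $\cD(H_1,\tau_1;H_2,\tau_2)$.
\end{defn}

When the $\tau_i$ are characters, these are the distributions considered in \cite{ABS}, up to the change of variable $g\mapsto g^{-1}$.

Let $\fz(G)$ be the Bernstein center. The set of infinitesimal characters is a disjoint union $\Theta(G)=\bigsqcup_\omega\Theta_\omega$ of irreducible affine varieties, one for each Bernstein block $\omega$. Let $\inf:\Irr(G)\to\Theta(G)$ be the infinitesimal character map.

\begin{defn}
\leavevmode
\begin{itemize}
\item A closed subgroup $U\subset G$ is \emph{locally elliptic} if it is the union of an increasing sequence of compact open subgroups of $U$.
\item As in \cite{ABS}, a set $\Pi\subset\Irr(G)$ is \emph{rich} if $\inf(\Pi)$ is Zariski dense in every $\Theta_\omega$.
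\item Given $(H_1,\tau_1;H_2,\tau_2)$, a block is \emph{relevant} if it contains an irreducible representation with a non-zero spherical character.
\end{itemize}
\end{defn}

\begin{introtheorem}[Density; see \S\ref{sec:dens}]\label{thm:dens}
Let $U_1,U_2\subset G$ be locally elliptic subgroups, and let $\sigma_i$ be any smooth representation of $U_i$. A set $\Pi\subset\Irr(G)$ is sufficient for $(U_1,\sigma_1;U_2,\sigma_2)$ if and only if $\inf(\Pi)\cap\Theta_\omega$ is Zariski dense in $\Theta_\omega$ for every relevant block $\omega$. In particular, every rich set is sufficient.
\end{introtheorem}

The theorem applies to the $F$-points of any two unipotent subgroups of $\mathbf G$. It thus covers all the degenerate and generalized Whittaker data of \cite{MW87,GGS17}, including those in which $\sigma_i$ is a Heisenberg representation.

Next we let the second subgroup be arbitrary. For a smooth representation $\tau$ of a closed subgroup $H$, put
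$$I(H,\tau):=(\cH(G)\otimes\tau)_H,$$
with $H$ acting on $\cH(G)$ from the right and $G$ from the left. For unimodular $H$ this is the compact induction $\ind_H^G\tau$. We say that $\Pi$ \emph{separates} a representation $V$ if the $G$-morphisms from $V$ to members of $\Pi$ have zero common kernel. The set $\Pi$ separates $I(H,\tau)$ exactly when it is sufficient for $(\{1\},\C;H,\tau)$ (Lemma \ref{lem:crit}).

\begin{introtheorem}[See \S\ref{sec:dens} and \S\ref{sec:sharp}]\label{thm:mixed}
For a closed subgroup $U\subset G$ the following are equivalent.
\begin{enumerate}
\item $U$ is locally elliptic.
\item For every smooth representation $\sigma$ of $U$ and every smooth representation $\tau$ of a closed subgroup $H\subset G$, each set of admissible representations that separates $I(H,\tau)$ is sufficient for $(U,\sigma;H,\tau)$.
\end{enumerate}
If (1) fails, then (2) already fails for a unimodular $H$, the trivial $\tau$, and a rich set of irreducible representations.
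\end{introtheorem}

\begin{cor}\label{cor:planch}
Let $\sigma$ be a smooth representation of a locally elliptic subgroup $U$, and let $\chi$ be a unitary character of any closed unimodular subgroup $H$. Then every set of irreducible unitary representations that has full measure in the Plancherel decomposition of $L^2(H\backslash G,\chi)$ is sufficient for $(U,\sigma;H,\chi)$.
\end{cor}

Both density theorems rest on the following result. Let $k$ be a field of characteristic $\ell\ge0$, with $\ell\neq p$, and let $\cM_k(G)$ be the category of smooth representations over $k$. Call a closed subgroup \emph{$k$-elliptic} if it is locally elliptic and, when $\ell>0$, has no element of order $\ell$.

\begin{introtheorem}[Projectivity; see \S\ref{sec:proj} and \S\ref{sec:sharp}]\label{thm:proj}
Let $U\subset G$ be a closed subgroup. The representation $\ind_U^G\sigma$ is projective in $\cM_k(G)$ for every $\sigma\in\cM_k(U)$ if and only if $U$ is $k$-elliptic.
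\end{introtheorem}

One consequence is that Jacquet's lemma holds uniformly in the representation.

\begin{introtheorem}[See \S\ref{ssec:stab}]\label{thm:stab}
Let $U$ be $k$-elliptic, let $\psi:U\to k^\times$ be a smooth character, and let $K\subset G$ be a compact open subgroup. There is a compact open subgroup $U_0\subset U$ such that, for all $V\in\cM_k(G)$ and $v\in V^K$, the image of $v$ in $V_{U,\psi}$ vanishes if and only if $\int_{U_0}\psi(u)^{-1}uv\,du=0$.
\end{introtheorem}

In \S\ref{sec:sharp} we also ask whether local ellipticity of $U_1$ is necessary for Theorem \ref{thm:dens} to hold for all $\sigma_1$, $U_2$ and $\sigma_2$. It is necessary when $\mathbf G$ is semisimple of $F$-rank one. It is not necessary for $SL_n$ with $n\ge3$. We do not classify all pairs of subgroups for which rich sets are sufficient, and we prove no density theorem in which neither subgroup is locally elliptic.

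\subsection{Related works}

\subsubsection{Density of spherical characters}
The prototype is the density of irreducible characters among invariant distributions \cite{Kaz86}. For two subgroups of finite type, Aizenbud, Gourevitch and Sayag proved that the finite length representations are sufficient \cite[Corollary E]{AGS15}. The closest result is \cite[Theorem A]{ABS}. It is the last assertion of Theorem \ref{thm:dens} in the case where $U_1=U_2$ is of finite type and $\sigma_1=\sigma_2$ is a character.

The idea of deducing density from projectivity is taken from \cite{ABS}. The proofs in \cite{AGS15} and \cite{ABS} use the finite generation of the components of $\cV$ over $\fz(G)$, which fails in our setting. Which representations have non-zero coinvariants under a general unipotent subgroup is a separate question, studied in \cite{LP}.

\subsubsection{Projectivity of $\ind_U^G\sigma$}
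The Gelfand--Graev representation of a quasi-split group has finitely generated Bernstein components \cite{BH03} and is projective \cite[Appendix]{CS19}. Projectivity for characters of locally elliptic subgroups of finite type is \cite[Theorem C]{ABS}. Both proofs combine flatness with finite generation. Integral versions for the Gelfand--Graev representation are due to Helm \cite{Hel16} for $GL_n$, and to Hansen, in an unpublished note, for quasi-split groups.

For the trivial character of the unipotent radical of a parabolic subgroup, Theorems \ref{thm:proj} and \ref{thm:stab} follow from Bernstein's stabilization and second adjointness theorems \cite{Ber87}. These were extended to $\ell>0$ in \cite{DHKM}. We use second adjointness as an input. The other tools are the method of the geometric lemma \cite{BZ77} and the standard reduction to cuspidal and parabolically induced representations.

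\subsubsection{Locally elliptic subgroups}
The two structural facts in Appendix \ref{app} are known in essence. See \cite{GR06} for the first and \cite{Bas80,Par03} for the second. We include proofs of the forms that we need.

\section{The category of smooth representations and the Bernstein center}\label{sec:prel}

This section collects the known results on which the proofs depend.

\begin{notation}
\leavevmode
\begin{itemize}
\item For a parabolic subgroup $P=MN$, the functor $i_P$ is \emph{unnormalized} parabolic induction, and $r_P(V)=V_N$. A representation is cuspidal if it is killed by $r_P$ for all $P\neq G$.
\item $G^0$ is the common kernel of the $|\chi|$, where $\chi$ runs over the $F$-rational characters of $\mathbf G$, and $Z$ is the center of $G$. The open subgroup $G^0$ contains all compact subgroups, $Z\cap G^0$ is compact, and $G/ZG^0$ is finite.
\item $\fX_M=\Hom(M/M^0,\C^\times)$ is the torus of unramified characters of $M$.
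\item For an open pro-$p$ subgroup $K$, the idempotent $e_K$ is the normalized Haar measure of $K$. The representations $\ind_K^Gk$ are projective and generate $\cM_k(G)$.
\item $V^{(S)}$ is the direct sum of copies of $V$ indexed by a set $S$.
\end{itemize}
\end{notation}

\subsection{Parabolic functors}
The functors $i_P$ and $r_P$ are exact and commute with direct sums, and $r_P$ is left adjoint to $i_P$. Therefore
\begin{equation}\label{eq:frob}
\Ext^1_G(W,i_PX)\cong\Ext^1_M(r_PW,X).
\end{equation}

\begin{theorem}\label{thm:k}
The following hold over any field $k$ of characteristic different from $p$.
\begin{enumerate}
\item\label{k:adj} \textup{(\cite{Ber87}, \cite[Corollary 1.3]{DHKM})} The functor $i_P$ has a right adjoint $\bar r_P$. It is the Jacquet functor of the opposite parabolic subgroup, twisted by a character.
\item\label{k:depth} \textup{(\cite[II.5]{Vig96}, \cite[Appendix]{Dat09})} The category $\cM_k(G)$ is a product of subcategories $\cM_r$, indexed by the depth. For each $r$ there is an open pro-$p$ subgroup $K$ such that all objects of $\cM_r$ are generated by their $K$-fixed vectors.
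\item\label{k:cusp} \textup{(\cite{BZ76}, \cite[II.2.7]{Vig96})} If $v$ is a vector in a cuspidal representation and $K$ is an open pro-$p$ subgroup, then the function $g\mapsto e_Kgv$ has compact support modulo $Z$.
\end{enumerate}
\end{theorem}

\subsection{The Bernstein center}
Here $k=\C$. The category $\cM_\C(G)$ is the product of its blocks, and we write $V=\bigoplus_\omega V_\omega$ for the corresponding decomposition of a representation. We have $\fz(G)=\prod_\omega\cO(\Theta_\omega)$.

\begin{theorem}[{\cite{Ber84,BR}}]\label{thm:ber}
Each block $\omega$ is attached to a parabolic subgroup $P=MN$ and an irreducible cuspidal representation $\rho$ of $M$. Put $\Psi=i_P(\rho\otimes\cO(\fX_M))$, and let $\Psi(\chi)=i_P(\rho\chi)$ be its fiber at $\chi\in\fX_M$.
\begin{enumerate}
\item $\Psi$ is a projective generator of $\omega$.
\item There is a finite surjective morphism $q:\fX_M\to\Theta_\omega$ such that $z\in\fz(G)$ acts on $\Psi$ as multiplication by $z\circ q$. The irreducible representations with infinitesimal character $q(\chi)$ are the irreducible subquotients of $\Psi(\chi)$.
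\item $\Psi(\chi)$ is irreducible for all $\chi$ in a non-empty Zariski open set.
\end{enumerate}
\end{theorem}

\subsection{Coinvariants}
Let $\check f$ denote the image of a measure $f$ under $g\mapsto g^{-1}$. For a smooth representation $V$, the map $f\otimes v\mapsto\check fv$ identifies $(\cH(G)\otimes V)_G$ with $V$. The same is true with $G$ replaced by any closed subgroup. It follows that
\begin{equation}\label{eq:coinv}
(I(H,\tau)\otimes V)_G\cong(\tau\otimes V)_H,
\end{equation}
naturally in $V$.

A compact subgroup of $G$ has an open normal pro-$p$ subgroup, so its Sylow $\ell$-subgroups are finite. Hence it has no element of order $\ell$ if and only if its pro-order is prime to $\ell$. A $k$-elliptic group $U$ is therefore exhausted by compact open subgroups whose pro-order is invertible in $k$. It has a two-sided $k$-valued Haar measure, the functor of $U$-coinvariants is exact, and $I(U,\sigma)\cong\ind_U^G\sigma$ (see \cite[\S2]{BZ76} and \cite[Chapter I]{Vig96}). Closed subgroups of $k$-elliptic groups are $k$-elliptic.

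\begin{remark}\label{rem:ft}
Let $N_0$ be the unipotent radical of a minimal parabolic subgroup, and let $U\subset N_0$ be closed of infinite index. By the Bruhat decomposition, an irreducible unramified principal series $\pi$ contains $C_c^\infty(N_0)$ as an $N_0$-subrepresentation. By exactness, $\pi_U$ contains the infinite-dimensional space $C_c^\infty(N_0)_U$. So $(G,U)$ is not of finite type.
\end{remark}

\section{Projectivity of $\ind_U^G\sigma$ -- proof of Theorem \ref{thm:proj}}\label{sec:proj}

Here we prove the ``if'' part of Theorem \ref{thm:proj}. The converse is in \S\ref{ssec:convproj}. Throughout this section $U$ is $k$-elliptic and $\sigma\in\cM_k(U)$.

\subsection{A projective resolution}

\begin{lemma}\label{lem:tel}
Let $G'\subset G$ be an open subgroup containing $U$, and put $W'=\ind_U^{G'}\sigma$.
\begin{enumerate}
\item $W'$ has projective dimension at most $1$. Hence the class of representations $V$ with $\Ext^1_{G'}(W',V)=0$ is closed under quotients and extensions.
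\item $\Ext^1_{G'}(W',E\otimes Y)=0$ for every admissible representation $E$ of $G'$ and every $k$-vector space $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any direct system $A_1\to A_2\to\cdots$, with transition maps $t$, the map $1-t:\bigoplus A_n\to\bigoplus A_n$ is injective and has cokernel $\varinjlim A_n$.

(1) Write $U=\bigcup U_n$, with $U_n$ compact, open and increasing. Since $\varinjlim k[U/U_n]=k$ and $k[U/U_n]\otimes\sigma\cong\ind_{U_n}^U\sigma$, we have $\sigma=\varinjlim\ind_{U_n}^U\sigma$. Put $W_n=\ind_{U_n}^{G'}\sigma$. Compact induction is exact and commutes with direct sums, so we get an exact sequence
\begin{equation}\label{eq:tel}
0\to\bigoplus_nW_n\xrightarrow{\,1-t\,}\bigoplus_nW_n\to W'\to0.
\end{equation}
Choose an open pro-$p$ subgroup $K\subset G'$ normalized by $U_n$. The compact open group $U_nK$ has invertible pro-order, so all its smooth representations are projective. Since $W_n$ is compactly induced from $U_nK$, it is projective.

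(2) Let $X$ be a smooth representation of $G'$. Then $\Hom_{G'}(A,\tilde X)=((A\otimes X)_{G'})^*$ for all $A$. By \eqref{eq:tel}, the space $\Ext^1_{G'}(W',\tilde X)$ is the cokernel of the transpose of
$$1-t:\bigoplus_n(W_n\otimes X)_{G'}\to\bigoplus_n(W_n\otimes X)_{G'}.$$
This map is injective, so $\Ext^1_{G'}(W',\tilde X)=0$. Now take $X=\tilde E\otimes Y^*$. As $E$ is admissible, $\tilde X=E\otimes Y^{**}$, and this has $E\otimes Y$ as a direct summand.
\end{proof}

\subsection{Jacquet modules}
The next proposition says that, up to extensions, the class of representations in Theorem \ref{thm:proj} is preserved by Jacquet functors. This is the reason for allowing arbitrary $\sigma$, even if one is interested only in characters.

\begin{prop}\label{prop:jac}
Let $P=MN$ be a parabolic subgroup. Then $r_P(\ind_U^G\sigma)$ has a finite filtration whose successive quotients have the form $\ind_{U'}^M\sigma'$, with $U'\subset M$ a $k$-elliptic subgroup and $\sigma'\in\cM_k(U')$.
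\end{prop}

\begin{proof}
The group $U$ may have infinitely many orbits on $G/P$, so we first enlarge it. By Lemma \ref{lem:struct}, there are a parabolic subgroup $Q=LN_Q$ and a compact open subgroup $C\subset L$ such that $J=CN_Q$ is $k$-elliptic and contains $U$. Since $\ind_U^G\sigma=\ind_J^G(\ind_U^J\sigma)$, we may assume that $U=J$.

There are finitely many double cosets $QgP$, and they are locally closed. For any two parabolic subgroups, the image of their intersection in the Levi quotient of either one is parabolic \cite[\S4]{BT65}. So $N_Q\backslash QgP/P$ is a compact homogeneous space of $L$, and the open subgroup $C$ has finitely many orbits on it. Thus each $QgP$ is a finite union of $(J,P)$-double cosets, each of them open in $QgP$.

Consequently the $(J,P)$-double cosets can be ordered so that every initial union is open in $G$. Filter $\ind_J^G\sigma$ by support. We obtain a finite $P$-stable filtration with successive quotients
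$$\ind_{J'}^P\sigma^g,\qquad J'=P\cap g^{-1}Jg,\qquad \sigma^g(x)=\sigma(gxg^{-1}).$$
By exactness of $N$-coinvariants, it remains to treat one such quotient.

The group $J'$ is $k$-elliptic and open in $P\cap g^{-1}Qg$. By the open mapping theorem, the projection from $P\cap g^{-1}Qg$ onto its image, a parabolic subgroup of $M$, is open. So the image $U'$ of $J'$ is an open subgroup of a parabolic subgroup of $M$. In particular it is closed. It is $k$-elliptic, being exhausted by the images of the compact open subgroups of $J'$.

The group $J'N$ is the preimage of $U'$ in $P$, so it is closed too. Put $E=\ind_{J'}^{J'N}\sigma^g$. Then $\ind_{J'}^P\sigma^g=\ind_{J'N}^PE$, and we claim that
$$(\ind_{J'N}^PE)_N\cong\ind_{U'}^M(E_N).$$
The projection $E\to E_N$ induces a surjection $\ind_{J'N}^PE\to\ind_{U'}^M(E_N)$, and $N$ acts trivially on the target. Let $f$ lie in the kernel. Choose a compact set that meets every $J'N$-coset in the support of $f$. On this set $f$ takes finitely many values, and all of them vanish in $E_N$. Since $f(xn)=(xnx^{-1})f(x)$ for $x\in P$ and $n\in N$, averaging over a large enough compact subgroup of $N$ kills $f$. This proves the claim, and we take $\sigma'=E_N$.
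\end{proof}

\subsection{Proof of projectivity}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:proj}]
We argue by induction on $\dim\mathbf G$, for all $U$ and $\sigma$ at once. Put $W=\ind_U^G\sigma$, and call a representation $V$ \emph{acyclic} if $\Ext^1_G(W,V)=0$. We must show that every $V$ is acyclic. By Lemma \ref{lem:tel}(1), quotients and extensions of acyclic representations are acyclic.

By Theorem \ref{thm:k}\eqref{k:depth}, we may assume that $V$ is generated by $V^K$ for some open pro-$p$ subgroup $K$. Then $V$ is a quotient of $\cP^{(S)}$, where $\cP=\ind_K^Gk$ and $S$ is a set. Let $\cP'\subset\cP$ be the sum of the images of the adjunction maps $i_P\bar r_P\cP\to\cP$, where $P$ runs over the finitely many proper standard parabolic subgroups. Put $V_0=\cP/\cP'$. It is enough to show that $(\cP')^{(S)}$ and $V_0^{(S)}$ are acyclic.

\emph{The induced part.} Let $P=MN$ be proper. By Proposition \ref{prop:jac} and the induction hypothesis, $r_PW$ has a finite filtration with projective quotients, so it is projective. By \eqref{eq:frob}, $i_PX$ is acyclic for every $X\in\cM_k(M)$. The representation $(\cP')^{(S)}$ is a quotient of the finite sum $\bigoplus_Pi_P((\bar r_P\cP)^{(S)})$, so it is acyclic.

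\emph{The cuspidal part.} Let $P$ be proper and standard. The map $i_P\bar r_P\cP\to i_P\bar r_PV_0$ is onto, so the adjunction map $i_P\bar r_PV_0\to V_0$ is zero. Under the adjunction this map corresponds to the identity of $\bar r_PV_0$. Hence $\bar r_PV_0=0$. By Theorem \ref{thm:k}\eqref{k:adj}, $V_0$ is cuspidal.

Let $v_0$ be a generator of $V_0$, and let $g_1,\dots,g_m$ represent $G/ZG^0$. Let $E\subset V_0$ be the $G^0$-subrepresentation generated by the vectors $g_iv_0$. For an open pro-$p$ subgroup $K'$, the space $E^{K'}$ is spanned by the values of the functions $g\mapsto e_{K'}gg_iv_0$ on $G^0$. These functions are locally constant, and they have compact support by Theorem \ref{thm:k}\eqref{k:cusp}. So $E$ is admissible.

Since $V_0=\sum_{z\in Z}zE$, the restriction of $V_0^{(S)}$ to $G^0$ is a quotient of $E\otimes Y$ for some vector space $Y$. We have $U\subset G^0$, and $\ind_{G^0}^G$ is exact and left adjoint to restriction. Therefore
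$$\Ext^1_G(W,V_0^{(S)})\cong\Ext^1_{G^0}(\ind_U^{G^0}\sigma,V_0^{(S)}),$$
and the right-hand side vanishes by the two parts of Lemma \ref{lem:tel}.
\end{proof}

\section{Density of spherical characters -- proof of Theorem \ref{thm:dens}}\label{sec:dens}

\subsection{Sketch of the proof}
We write $\cV=(\sigma_1\otimes I(U_2,\sigma_2))_{U_1}$ and apply Theorem \ref{thm:proj} to each of the two subgroups.
\begin{enumerate}
\item Projectivity of $\ind_{U_1}^G\sigma_1$ shows that the functor $V\mapsto(\sigma_1\otimes V)_{U_1}$ preserves separating families of morphisms (\S\ref{ssec:sep}). This gives the direct implication in Theorem \ref{thm:mixed}.
\item Projectivity of $\ind_{U_2}^G\sigma_2$ reduces the separation of $I(U_2,\sigma_2)$ to that of the generators $\Psi$, which is elementary (\S\ref{ssec:pfA}).
\item The components of $\cV$ are torsion-free over the center. This shows that Zariski density is also necessary (\S\ref{ssec:pfA}).
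\end{enumerate}

\subsection{Separating families}\label{ssec:sep}
The following proposition is an instance of the Mittag-Leffler property of projective modules \cite{RG71}.

\begin{prop}\label{prop:sep}
Let $U$ be $k$-elliptic and $\sigma\in\cM_k(U)$. Let $\phi_j:V\to V_j$ be a family of morphisms in $\cM_k(G)$ with zero common kernel. Then the induced maps $(\sigma\otimes V)_U\to(\sigma\otimes V_j)_U$ have zero common kernel.
\end{prop}

\begin{proof}
By \S\ref{sec:proj}, the representation $I(U,\sigma)\cong\ind_U^G\sigma$ is a direct summand of $\bigoplus_\alpha\ind_{K_\alpha}^Gk$, for some open pro-$p$ subgroups $K_\alpha$. By \eqref{eq:coinv}, the functor $V\mapsto(\sigma\otimes V)_U$ is a direct summand of the functor $V\mapsto\bigoplus_\alpha V_{K_\alpha}\cong\bigoplus_\alpha V^{K_\alpha}$. For the latter functor the assertion is clear.
\end{proof}

\begin{lemma}\label{lem:crit}
A set $\Pi$ of admissible representations is sufficient for $(H_1,\tau_1;H_2,\tau_2)$ if and only if the maps
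$$\cV=(\tau_1\otimes I(H_2,\tau_2))_{H_1}\to(\tau_1\otimes\pi)_{H_1}$$
induced by all the $G$-morphisms $I(H_2,\tau_2)\to\pi$, with $\pi\in\Pi$, have zero common kernel.
\end{lemma}

\begin{proof}
A subspace of $\cV^*$ is dense if and only if its annihilator in $\cV$ is zero. Since $\pi$ is the smooth dual of $\tilde\pi$, formula \eqref{eq:coinv} gives
$$\Hom_G(I(H_2,\tau_2),\pi)\cong((\tilde\pi\otimes\tau_2)_{H_2})^*.$$
The morphism attached to a functional $l_2$ is $f\otimes s\mapsto(1\otimes l_2)(\pi(f)\otimes s)$. Hence the spherical characters of $\pi$ are exactly the compositions of the maps in the statement with linear functionals on $(\tau_1\otimes\pi)_{H_1}$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:mixed}]
Apply Proposition \ref{prop:sep} to the family of all morphisms from $I(H,\tau)$ to members of $\Pi$, and use Lemma \ref{lem:crit}.
\end{proof}

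The same proof works over $k$ whenever $U$ is $k$-elliptic.

\begin{proof}[Proof of Corollary \ref{cor:planch}]
Let $\Pi$ be the given set. It suffices to show that $\Pi$ separates $V=\ind_H^G\chi$, and this is the Gelfand--Kostyuchenko argument, as in \cite{Ber88}. By \cite{Ber74}, the group $G$ is of type I, and the smooth vectors of an irreducible unitary representation $\hat\pi$ form an irreducible admissible representation $\pi$. Write
$$L^2(H\backslash G,\chi)=\int^\oplus\hat\pi\,\hat\otimes\,M_\pi\,d\mu(\pi).$$
Represent each vector of a basis of $V$ by a measurable section, and extend linearly. This gives linear maps $\alpha_\pi:V\to\hat\pi\,\hat\otimes\,M_\pi$. Both $V$ and $\cH(G)$ have countable dimension, so $\alpha_\pi$ commutes with $\cH(G)$ for almost all $\pi$.

If $v\neq0$, then $\alpha_\pi(v)\neq0$ on a set of positive measure. Hence this holds for some $\pi\in\Pi$ for which $\alpha_\pi$ is equivariant. Pairing with a suitable vector of $M_\pi$ gives a morphism $V\to\pi$ that does not kill $v$.
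\end{proof}

\subsection{Proof of Theorem \ref{thm:dens}}\label{ssec:pfA}
We use the notation of Theorem \ref{thm:ber}.

\begin{lemma}\label{lem:gen}
Let $\Pi\subset\Irr(G)$, and suppose that $\inf(\Pi)\cap\Theta_\omega$ is Zariski dense in $\Theta_\omega$. Then $S=\{\chi\in\fX_M:\Psi(\chi)\in\Pi\}$ is Zariski dense in $\fX_M$, and $\Pi$ separates every projective object of $\omega$.
\end{lemma}

\begin{proof}
The map $q$ is finite and surjective, and $\fX_M$ is irreducible. So $q^{-1}(\inf(\Pi))$ is dense, and so is its intersection with the open set on which $\Psi(\chi)$ is irreducible. For $\chi$ in this intersection, $\Psi(\chi)$ is the only irreducible representation with infinitesimal character $q(\chi)$. Hence $\chi\in S$.

An element of $\Psi$ is a function with values in $\rho\otimes\cO(\fX_M)$. It is zero if all its specializations at points of $S$ are zero. Thus $\Pi$ separates $\Psi$, and hence every subrepresentation of a direct sum of copies of $\Psi$. The projective objects of $\omega$ are of this form.
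\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Put $W=I(U_2,\sigma_2)$, which is projective by Theorem \ref{thm:proj}. Then $\cV=\bigoplus_\omega\cV_\omega$, where $\cV_\omega=(\sigma_1\otimes W_\omega)_{U_1}$. The center acts on $\cV$ through $W$. A spherical character $\xi$ of an irreducible representation $\pi$ satisfies $\xi(zv)=z(\pi)\xi(v)$, where $z(\pi)$ is the scalar by which $z$ acts on $\pi$. In particular $\xi$ vanishes on $\cV_\omega$ unless $\pi\in\omega$. So we may treat the blocks one at a time.

Suppose that $\inf(\Pi)\cap\Theta_\omega$ is dense. By Lemma \ref{lem:gen}, $\Pi$ separates $W_\omega$. By Proposition \ref{prop:sep} and the proof of Lemma \ref{lem:crit}, no non-zero element of $\cV_\omega$ is killed by all the spherical characters of members of $\Pi$. Taking $\Pi=\Irr(G)$, we see in particular that $\cV_\omega\neq0$ if and only if $\omega$ is relevant. This proves the ``if'' part.

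Now suppose that $\omega$ is relevant and that a non-zero $z\in\cO(\Theta_\omega)$ vanishes on $\inf(\Pi)\cap\Theta_\omega$. Since $z\circ q\neq0$, the element $z$ acts injectively on $\Psi$, and hence on the projective object $W_\omega$. By exactness of $U_1$-coinvariants, it acts injectively on $\cV_\omega$. So $z\cV_\omega$ is a non-zero subspace killed by all the spherical characters of members of $\Pi$, and $\Pi$ is not sufficient.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}\label{ssec:stab}
Write $U=\bigcup U_n$ as before, and let $e_n$ be the operator of averaging against $\psi^{-1}$ over $U_n$. By Jacquet's lemma, a vector vanishes in $V_{U,\psi}$ if and only if it is killed by some $e_n$.

Suppose that no $U_n$ has the required property. Then for each $n$ there are $V_n\in\cM_k(G)$ and $v_n\in V_n^K$ such that $v_n$ vanishes in $(V_n)_{U,\psi}$ but $e_nv_n\neq0$. Let $V$ be the smooth part of $\prod V_n$, and put $v=(v_n)\in V^K$. Apply Proposition \ref{prop:sep} to $\sigma=\psi^{-1}$ and the projections $V\to V_n$. It shows that $v$ vanishes in $V_{U,\psi}$. So $e_mv=0$ for some $m$, and this contradicts $e_mv_m\neq0$. \qed

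\section{Necessity of local ellipticity}\label{sec:sharp}

\subsection{The converse in Theorem \ref{thm:proj}}\label{ssec:convproj}
Suppose that $U$ is not $k$-elliptic. By Lemma \ref{lem:elt}, it contains an element $h$ that generates a discrete subgroup $\Gamma$, either infinite or of order $\ell>0$. Take $\sigma=\ind_\Gamma^Uk$. Then
$$\ind_U^G\sigma=\ind_\Gamma^Gk\cong\cH(G)/\mathcal I,\qquad\text{where }\mathcal I=\cH(G)*(\delta_h-\delta_1).$$

If $f*\delta_h=f$, then $\int f=0$. Indeed, when $\Gamma$ is infinite, $f=0$ because its support is compact. When $\Gamma$ has order $\ell$, it acts freely on $K\backslash G$ for every open pro-$p$ subgroup $K$, so $\int f$ is a multiple of $\ell$. Therefore $f*(\delta_h-\delta_1)\mapsto\int f$ is a well-defined non-zero $G$-invariant functional on $\mathcal I$.

If $\ind_U^G\sigma$ were projective, $\mathcal I$ would be a direct summand of $\cH(G)$, and this functional would extend to an invariant functional on $\cH(G)$. But every invariant functional on $\cH(G)$ is a multiple of $\int$, which vanishes on $\mathcal I$. So $\ind_U^G\sigma$ is not projective. \qed

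\subsection{The converse in Theorem \ref{thm:mixed}}
Suppose that $U$ is not locally elliptic. By Lemma \ref{lem:elt}, some $h\in U$ generates an infinite discrete subgroup $\Gamma$. Put $\sigma=\cH(U)_\Gamma$, with $\Gamma$ acting from the right. As in \eqref{eq:coinv}, we have $(\sigma\otimes V)_U\cong V/(h-1)V$, naturally in $V$.

\emph{The subgroup $H$.} We choose a parabolic subgroup $P\ni h$ and a surjection $\nu:P\to\Z$ with $\nu(h)\neq0$. If $h\notin G^0$, take $P=G$ and $\nu$ proportional to $\log|\chi|$, for a rational character $\chi$ with $|\chi(h)|\neq1$. If $h\in G^0$, then $h$ is not compact modulo $Z$. By \cite{Del76}, it then lies in a proper parabolic subgroup $P$ whose unipotent radical it contracts. In this case take $\nu$ proportional to $\log\delta_P$, where $\delta_P$ is the modulus character.

In both cases $H=\ker\nu$ is closed and unimodular. The representation $V=I(H,\C)\cong\ind_H^G\C$ is the space of smooth functions
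$$\phi:G\to\C[t^{\pm1}],\qquad\phi(xg)=t^{\nu(x)}\phi(g)\quad(x\in P).$$
Its fibers are $V(c)=V/(t-c)V=i_P(c^\nu)$, for $c\in\C^\times$.

\emph{The set $\Pi$.} Let $P_0=M_0N_0\subset P$ be a minimal parabolic subgroup, and let $\omega_0$ be the block of $(M_0,1)$. Each $V(c)$ is a subrepresentation of $i_{P_0}(c^\nu)$. So $z\in\fz(G)$ acts on it by the scalar $\zeta(c)=z(q(c^\nu|_{M_0}))$, a Laurent polynomial in $c$. Since $V$ embeds in $\prod_cV(c)$, the element $z$ acts on $V$ as multiplication by $\zeta(t)$.

The map $c\mapsto q(c^\nu|_{M_0})$ is not constant, because $\nu|_{M_0}\neq0$ and $q$ is finite. So we can choose $z$ such that $\zeta\neq0$, $\zeta(1)=0$, and $z=1$ on all components other than $\Theta_{\omega_0}$. The set
$$\Pi=\{\pi\in\Irr(G):z(\pi)\neq0\}$$
is rich. For all $c$ on a suitable circle $|c|=c_0$, the representation $V(c)$ is unitarizable and admissible, hence semisimple. If also $\zeta(c)\neq0$, it is a direct sum of members of $\Pi$. There are infinitely many such $c$, so $\Pi$ separates $V$.

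\emph{A torsion class.} Let $\phi\in V$ lift the constant function $1\in V(1)$. Then $(h-1)\phi=(t-1)\phi'$ for some $\phi'\in V$. The class of $\phi'$ in $\cV=V/(h-1)V$ is killed by $t-1$, hence by $z$. It is therefore killed by every spherical character of every member of $\Pi$.

This class is non-zero. Otherwise $\phi'=(h-1)\phi''$ for some $\phi''\in V$, and $\phi_1=\phi-(t-1)\phi''$ is an $h$-invariant lift of $1$. Then $\phi_1(1)=\phi_1(h)=t^{\nu(h)}\phi_1(1)$, which forces $\phi_1(1)=0$. But the Laurent polynomial $\phi_1(1)$ takes the value $1$ at $t=1$. Thus $\Pi$ is not sufficient for $(U,\sigma;H,\C)$. \qed

\begin{remark}
If $\mathbf G$ is semisimple of $F$-rank one, then $P=P_0$, and $H=M_0^0N_0$ is itself locally elliptic. For such groups, therefore, Theorem \ref{thm:dens} does not extend to any further closed subgroup $U_1$.
\end{remark}

\subsection{An example in higher rank}
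The conclusion of the last remark can fail in higher rank.

\begin{prop}
Let $G=SL_n(F)$ with $n\ge3$. Let $\Gamma$ be generated by a diagonal matrix $h$ with $|h_1|>\dots>|h_n|$. For every representation $\sigma_1$ of $\Gamma$ and every smooth representation $\sigma_2$ of a locally elliptic subgroup $U_2$, each rich set $\Pi$ is sufficient for $(\Gamma,\sigma_1;U_2,\sigma_2)$.
\end{prop}

\begin{proof}
Put $A=\C[h^{\pm1}]$. We first prove the following two facts about a non-zero $a\in A$.
\begin{enumerate}
\item[(i)] For every compact open subgroup $K$ there is a compact open subgroup $K'$ such that, in any smooth representation $V$, the condition $aw\in V^K$ implies $w\in V^{K'}$.
\item[(ii)] If $V^G=0$, then $a$ is injective on $V$.
\end{enumerate}
By factoring $a$, we may assume that $a=h-c$ with $c\neq0$. Put $v=aw$. For all $m\ge1$,
$$w=c^{-m}h^mw-\sum_{i=0}^{m-1}c^{-i-1}h^iv.$$
Let $N^+$ and $N^-$ be the upper and lower unitriangular groups. An element $u\in N^+$ fixes $h^mw$ for large $m$. So if $v\in V^K$, then $u$ fixes $w$ as soon as $h^{-i}uh^i\in K$ for all $i\ge0$. These $u$ form an open subgroup of $N^+$ that depends only on $K$. The same argument with $h^{-1}$ applies to $N^-$. Open subgroups of $N^+$ and $N^-$ together generate an open subgroup of $G$, which gives (i). If $v=0$, then $w$ is fixed by all of $N^+$ and $N^-$, hence by $G$. This gives (ii).

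By Theorem \ref{thm:proj}, $I(U_2,\sigma_2)$ is a direct summand of a direct sum of generators $\Psi$. Fix one of them, and let $B\subset\fX_M$ be the set of $\chi$ with $\Psi(\chi)^G\neq0$. The set $B$ is finite. It is empty unless $M$ is a maximal torus, and in that case $\dim\fX_M=n-1\ge2$. By Lemma \ref{lem:gen}, the set $S=\{\chi\notin B:\Psi(\chi)\in\Pi\}$ is dense. By Lemma \ref{lem:crit}, it suffices to show that
$$X\otimes_A\Psi\to\prod_{\chi\in S}X\otimes_A\Psi(\chi)$$
is injective for every $A$-module $X$.

By (ii), the $A$-modules $\Psi(\chi)$, $\chi\in S$, are torsion-free, hence flat. So we may assume that $X$ is finitely generated, and then that $X=A/aA$. The case $a=0$ is clear. Let $a\neq0$, and let $v\in\Psi^K$ satisfy $v(\chi)\in a\Psi(\chi)$ for all $\chi\in S$. By (i), $v(\chi)\in a\Psi(\chi)^{K'}$ for all $\chi\in S$.

For a small enough open subgroup $K''\subset K$, multiplication by $a$ is a map $\Psi^{K'}\to\Psi^{K''}$ of free $\cO(\fX_M)$-modules of finite rank. By (ii), it is injective on every fiber outside $B$, so its cokernel is locally free there. The class of $v$ in the cokernel vanishes on the dense set $S$, hence on $\fX_M\smallsetminus B$. Thus $v=aw$ for a section $w$ of $\Psi^{K'}$ over $\fX_M\smallsetminus B$. Since $B$ is empty or has codimension at least $2$, the section $w$ extends to $\fX_M$. Hence $v\in a\Psi$.
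\end{proof}

\appendix
\section{Locally elliptic subgroups}\label{app}

Let $Q=LN_Q$ be a parabolic subgroup, and let $C\subset L$ be a compact subgroup. Every compact subset of $N_Q$ lies in a $C$-stable compact open subgroup of $N_Q$, and such a subgroup is pro-$p$. Hence $CN_Q$ is locally elliptic. It is $k$-elliptic if the pro-order of $C$ is invertible in $k$.

\begin{lemma}\label{lem:struct}
Every $k$-elliptic subgroup $U\subset G$ is contained in a $k$-elliptic group $CN_Q$, where $Q=LN_Q$ is a parabolic subgroup (possibly $G$) and $C$ is a compact open subgroup of $L$.
\end{lemma}

\begin{proof}
We first prove the following statement, by induction on $\dim\mathbf G$. If a subgroup $U\subset G$, not necessarily closed, is an increasing union of compact subgroups $U_n$, then it lies in a parabolic subgroup $Q$ and has relatively compact image in $Q/N_Q$.

Let $\mathcal B$ be the reduced Bruhat--Tits building of $G$ \cite{BT72}, and let $\overline{\mathcal B}$ be its compactification by the spherical building at infinity. Each $U_n$ fixes a point of $\mathcal B$. The fixed sets of the $U_n$ in the compact space $\overline{\mathcal B}$ are therefore non-empty, closed and decreasing. So $U$ fixes a point $x\in\overline{\mathcal B}$.

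If $x\in\mathcal B$, then $U$ lies in the stabilizer of $x$ in $G^0$. This stabilizer is compact, and we take $Q=G$. Otherwise the stabilizer of $x$ is a proper parabolic subgroup $Q'$. Apply the induction hypothesis to the image of $U$ in the Levi quotient of $Q'$, and let $Q\subset Q'$ be the preimage of the resulting parabolic subgroup. This proves the statement.

Now let $U$ be $k$-elliptic, and let $C_0$ be the closure of its image in $L$. Every finite continuous quotient of $C_0$ is a quotient of some $U_n$, so $C_0$ has invertible pro-order. Take $C=C_0K$, where $K$ is an open pro-$p$ subgroup of $L$ normalized by $C_0$.
\end{proof}

\begin{lemma}\label{lem:elt}
A closed subgroup $U\subset G$ that is not locally elliptic contains an infinite discrete cyclic subgroup.
\end{lemma}

\begin{proof}
A cyclic subgroup of a locally compact group is either relatively compact, or infinite and discrete. Suppose that all cyclic subgroups of $U$ are relatively compact, and embed $G$ as a closed subgroup of $GL_n(F)$. Then all eigenvalues of elements of $U$ have absolute value $1$.

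Over a finite extension $F'$ of $F$, the representation of $U$ on $(F')^n$ has a composition series with absolutely irreducible factors. Let $Y$ be one of them. By Burnside's theorem, $\End(Y)$ has a basis $u_1,\dots,u_m$ consisting of images of elements of $U$. The trace form on $\End(Y)$ is non-degenerate, and $|\tr_Y(uu_i)|\le1$ for all $u\in U$. So the image of $U$ in $GL(Y)$ is relatively compact.

Thus $U$ is a closed subgroup of a group of the form $CN_Q$ in $GL_n(F')$, with $C$ compact. It is therefore locally elliptic.
\end{proof}

\end{document}
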